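\documentclass[12pt]{article}
\usepackage{amsmath,amsfonts,amssymb,amsthm}
\newcommand{\twosum}[2]{\sum_{\substack{#1\\#2}}}
\newcommand{\sumstar}{\sideset{}{^*}\sum}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}

\title{Kloosterman Sums Over Primes and the Large Sieve for Rationals}
\author{Claude}
\date{Autonomous unpublished manuscript}
\begin{document}
\maketitle

\section{Introduction}

Write $n\sim x$ for $x\leq n<2x$ and let $p$ denote a prime. For $Q,x\geq 2$ we study the sums
$$S_q(a;x)=\twosum{p\sim x}{(p,q)=1}e\Big(\frac{a\overline p}{q}\Big),\qquad
T(Q,x)=\sum_{q\sim Q}\max_{(a,q)=1}|S_q(a;x)|.$$
The trivial estimate is $T(Q,x)\ll Qx/\log x$. For $x\leq Q^{3/2}$ one expects square-root cancellation, that is $T(Q,x)\ll Q^{1+\epsilon}x^{1/2}$.

For an individual prime modulus, Bourgain \cite{bourgain} saved a power when $x\geq q^{1/2+\delta}$, and Garaev \cite{garaev} gave an explicit saving when $x\geq q^{3/4+\delta}$. Composite moduli were treated by Fouvry and Shparlinski \cite{fs}, Baker \cite{baker} and Korolev \cite{korolev}. The average $T(Q,x)$ was considered in \cite{fs}, where it is shown that
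\begin{equation}\label{fsbound}
T(Q,x)\ll_\epsilon (Q^{\frac{13}{10}}x^{\frac35}+Q^{\frac{13}{12}}x^{\frac56})Q^\epsilon\qquad(x\leq Q^{\frac32}).
\end{equation}
Baker \cite[Theorem 2]{baker} then obtained
\begin{equation}\label{bakerbound}
T(Q,x)\ll_\epsilon (Q^{\frac{11}{10}}x^{\frac45}+Qx^{\frac{11}{12}})Q^\epsilon\qquad(Q^{\frac12}\leq x\leq 2Q),
\end{equation}
and Irving \cite[Theorem 1.1]{irving} proved that
\begin{equation}\label{irvingbound}
T(Q,x)\ll_\epsilon (Q^{\frac54}x^{\frac58}+Qx^{\frac{9}{10}}+Q^{\frac76}x^{\frac{13}{18}})Q^\epsilon\qquad(Q^{\frac23}\leq x\leq Q^{\frac32}).
\end{equation}
In the central case $x\asymp Q$ this gives the exponent $19/10$, which is the best that we know of in the literature. We reduce it to $15/8$.

\begin{thm}\label{main}
Let $\epsilon>0$ and $Q^{2/3}\leq x\leq Q^{3/2}$. Then
\begin{equation}\label{main1}
T(Q,x)\ll_\epsilon (Q^{\frac54}x^{\frac58}+Q^{\frac34}x^{\frac{13}{12}})Q^\epsilon
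\end{equation}
and
\begin{equation}\label{main2}
T(Q,x)\ll_\epsilon (Q^{\frac{17}{14}}x^{\frac9{14}}+Q^{\frac56}x^{\frac{13}{12}})Q^\epsilon.
\end{equation}
In particular $T(Q,x)\ll_\epsilon Q^{15/8+\epsilon}$ when $x\asymp Q$.
\end{thm}

As in \cite{fs} and \cite{irving}, Vaughan's identity and H\"older's inequality lead to moments
$$\sum_{q\sim Q}\ \sum_{a}\Big|\twosum{n\leq N}{(n,q)=1}\beta_ne\Big(\frac{a\overline n}{q}\Big)\Big|^{2k}.$$
In those papers $a$ runs over all classes modulo $q$, and the moment is bounded by essentially $Q^2N^k+QN^{2k}$. The second term is then unavoidable, because of the class $a=0$. We retain the condition $(a,q)=1$ and replace that term by $N^{3k-1}$. To do so we regard $1/n_1+\dots+1/n_k$ as a single rational number, whose numerator and denominator have product $O(N^{2k-1})$, and apply Young's large sieve inequality for rationals \cite{young}.

None of (\ref{fsbound}), (\ref{bakerbound}) and (\ref{irvingbound}) gives information when $x\leq Q^{1/2}$. Our moment estimate applies to sums of any length.

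\begin{thm}\label{short}
For every integer $k\geq 1$ and every $\epsilon>0$,
$$T(Q,x)\ll_{k,\epsilon} Qx\Big(\frac{Q}{x^k}+\frac{x^{k-1}}{Q}\Big)^{\frac1{2k}}(Qx)^\epsilon.$$
\end{thm}

Together these theorems save a power at $x=Q^\theta$ for every fixed $\theta>0$ other than $\frac12,\frac13,\frac14,\ldots$. Near the excluded exponents we use a further argument, which saves a power on average over moduli having a factor of suitable size. Most moduli have such a factor, so we obtain a nontrivial estimate with no exceptional exponents.

\begin{thm}\label{whole}
Fix $\delta>0$. As $Q\to\infty$ we have
$$T(Q,x)=o\Big(\frac{Qx}{\log x}\Big),$$
uniformly for $Q^\delta\leq x\leq Q^{3/2}$.
\end{thm}

Bounds for $T(Q,x)$ were applied in \cite{fs}, \cite{baker} and \cite{irving} to the largest prime factor of $p_1p_2+p_1p_3+p_2p_3$. The exponent reached in \cite{irving} was $1.188\ldots$, and Theorem \ref{main} increases it.

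\begin{thm}\label{ternary}
Let $\vartheta_0=1.196\ldots$ be the root of
$$20\vartheta-31+18\log\Big(\frac{10\vartheta-9}{2}\Big)=0.$$
If $\vartheta<\vartheta_0$ and $x$ is large, then there are $\gg_\vartheta x^3/(\log x)^3$ triples of primes $p_i\sim x$ for which $p_1p_2+p_1p_3+p_2p_3$ has a prime factor exceeding $x^\vartheta$.
\end{thm}

The following table shows what Theorems \ref{main} and \ref{short} give for $x=Q^\theta$, with a factor $Q^\epsilon$ omitted.
$$\renewcommand{\arraystretch}{1.25}
\begin{array}{c|c|l}
\text{range of }\theta&\text{bound for }T(Q,x)&\text{source}\\ \hline
1/2\leq\theta\leq 2/3&Q^{5/4}x^{1/2}&\text{Theorem \ref{short}},\ k=2\\
2/3\leq\theta\leq 13/17&Q^{3/4}x^{5/4}&\text{Theorem \ref{short}},\ k=2\\
13/17\leq\theta\leq 32/37&Q^{17/14}x^{9/14}&(\ref{main2})\\
32/37\leq\theta\leq 10/11&Q^{5/6}x^{13/12}&(\ref{main2})\\
10/11\leq\theta\leq 12/11&Q^{5/4}x^{5/8}&(\ref{main1})\\
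12/11\leq\theta\leq 9/7&Q^{3/4}x^{13/12}&(\ref{main1})\\
9/7\leq\theta\leq 3/2&Q^{3/2}x^{1/2}&\text{Theorem \ref{short}},\ k=1
\end{array}$$
For every $\theta\in(\frac12,\frac32]$ this is smaller, by a power of $Q$, than each of (\ref{fsbound}), (\ref{bakerbound}) and (\ref{irvingbound}) that applies. The last line needs only the classical large sieve and is included for completeness.

When $x\asymp Q$ one can also compare with results in which $a$ does not vary with $q$.
\begin{enumerate}
\item Estimates for general bilinear forms with Kloosterman fractions, due to Duke, Friedlander and Iwaniec \cite{dfi}, Bettin and Chandee \cite{bc} and Pascadi \cite{pascadi}, bound $\sum_{q\sim Q}|S_q(a;x)|$ for fixed $a\neq0$ with exponents $95/48$, $39/20$ and $23/12$ respectively.
\item Irving \cite[Theorem 1.3]{irving} bounds the same sum by $Q^{15/8+\epsilon}$ for any single $a$ with $0<a\ll Q^2$.
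\item Theorem \ref{main} gives $Q^{15/8+\epsilon}$ with the worst reduced class $a$ chosen separately for each $q$.
\end{enumerate}

The conjectured bound remains open. The exponent $15/8$ comes from bilinear sums in which both variables are close to $x^{1/2}$. We have also not obtained a power saving for the full sum $T(Q,x)$ at $x=Q^{1/k}$ with $k\geq2$, since our argument there does not apply to prime moduli.

\section{Lemmas}

Implied constants may depend on $\epsilon$ and $k$, and the value of $\epsilon>0$ may change from line to line. A star restricts a sum to reduced residue classes or to primitive characters. We write $\tau$ for the divisor function and use $\tau(n)\ll n^\epsilon$ freely. Results from \cite{irving} and \cite{young} are numbered as in the arXiv versions.

Our main tool is the following result of Young \cite[Theorem 1.3]{young}.

\begin{lem}\label{young}
Let $R,X\geq1$, and let $\alpha_{u,v}$ be complex numbers indexed by the coprime pairs of positive integers with $uv\leq X$. Then
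$$\sum_{f\leq R}\ \sumstar_{\chi\bmod f}\Big|\sum_{u,v}\alpha_{u,v}\chi(u)\overline\chi(v)\Big|^2\ll (R^2+X)^{1+\epsilon}\sum_{u,v}|\alpha_{u,v}|^2.$$
\end{lem}

Young also gives a version for additive characters \cite[Theorem 1.2]{young}. We need one in which the fractions may be unreduced and their numerators may share factors with the modulus.

\begin{lem}\label{additive}
Let $R,X\geq1$ and let $I$ be a finite set. For $i\in I$ let $b_i,c_i$ be positive integers with $b_ic_i\leq X$, and let $|\gamma_i|\leq1$. For $J\subseteq I$ put
$$E(J)=\#\{(i,j)\in J^2:b_i/c_i=b_j/c_j\}.$$
Then
$$\sum_{q\leq R}\ \sumstar_{a\bmod q}\Big|\twosum{i\in I}{(c_i,q)=1}\gamma_ie\Big(\frac{ab_i\overline{c_i}}{q}\Big)\Big|^2\ll (R^2+X)E(I)(RX)^\epsilon.$$
\end{lem}

\begin{proof}
Let $I_d=\{i\in I:d\mid b_i\}$. A pair $(i,j)$ lies in $I_d^2$ for at most $\tau(b_i)$ values of $d$, so
\begin{equation}\label{energy}
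\sum_{d\geq1}E(I_d)\ll X^\epsilon E(I).
\end{equation}

We begin with multiplicative characters. Write $g_i=(b_i,c_i)$, $b_i=g_iu_i$ and $c_i=g_iv_i$. If $\chi$ has modulus $f$ then
$$\chi(b_i)\overline\chi(c_i)=\chi(u_i)\overline\chi(v_i)\sum_{d\mid (g_i,f)}\mu(d).$$
Cauchy's inequality therefore gives
$$\Big|\sum_{i}\gamma_i\chi(b_i)\overline\chi(c_i)\Big|^2\leq\tau(f)\sum_{d\geq1}\Big|\sum_{i:\,d\mid g_i}\gamma_i\chi(u_i)\overline\chi(v_i)\Big|^2.$$
For each $d$ we collect the terms with $u_i=u$ and $v_i=v$. The resulting coefficients $\alpha_{u,v}$ do not depend on $\chi$, and $\sum|\alpha_{u,v}|^2\leq E(I_d)$. Lemma \ref{young} and (\ref{energy}) now show that
\begin{equation}\label{step1}
\sum_{f\leq R}\ \sumstar_{\chi\bmod f}\Big|\sum_{i}\gamma_i\chi(b_i)\overline\chi(c_i)\Big|^2\ll (R^2+X)E(I)(RX)^\epsilon.
\end{equation}

Next we pass to additive characters. If $(n,r)=1$ then
$$e\Big(\frac nr\Big)=\frac1{\phi(r)}\sum_{\chi\bmod r}G(\overline\chi)\chi(n),$$
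where $G$ denotes the Gauss sum. By orthogonality,
$$\sumstar_{a\bmod r}\Big|\sum_{i:\,(b_ic_i,r)=1}\gamma_ie\Big(\frac{ab_i\overline{c_i}}{r}\Big)\Big|^2
=\sum_{\chi\bmod r}\frac{|G(\overline\chi)|^2}{\phi(r)}\Big|\sum_i\gamma_i\chi(b_i)\overline\chi(c_i)\Big|^2.$$
Suppose that $r\leq R$ and that $\chi$ is induced by the primitive character $\chi^*$ modulo $f$, where $r=fh$. Then $|G(\overline\chi)|^2\leq f$, so $|G(\overline\chi)|^2/\phi(r)\ll R^\epsilon/h$. In the inner sum we may replace $\chi$ by $\chi^*$, provided that we discard those $i$ with $(b_ic_i,h)>1$. Applying (\ref{step1}) for each $h\leq R$, we obtain
\begin{equation}\label{step2}
\sum_{r\leq R}\ \sumstar_{a\bmod r}\Big|\sum_{i:\,(b_ic_i,r)=1}\gamma_ie\Big(\frac{ab_i\overline{c_i}}{r}\Big)\Big|^2\ll (R^2+X)E(I)(RX)^\epsilon.
\end{equation}

Finally we sort the terms of the sum in the lemma according to $d=(b_i,q)$. On writing $q=dr$, the terms belonging to $d$ have sum
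$$A_d(a,r)=\twosum{i\in I_d,\ (c_i,d)=1}{(c_ib_i/d,\,r)=1}\gamma_ie\Big(\frac{a(b_i/d)\overline{c_i}}{r}\Big).$$
Each class modulo $r$ contains $d$ classes modulo $q$. By Cauchy's inequality over the divisors of $q$, the expression to be estimated is thus
$$\ll R^\epsilon\sum_{d\leq\min(R,X)}d\sum_{r\leq R/d}\ \sumstar_{a\bmod r}|A_d(a,r)|^2.$$
We apply (\ref{step2}) to the numerators $b_i/d$ and denominators $c_i$, with $R/d$ and $X/d$ in place of $R$ and $X$. This gives the bound
$$\ll (RX)^\epsilon\sum_d d\Big(\frac{R^2}{d^2}+\frac Xd\Big)E(I_d),$$
and (\ref{energy}) completes the proof.
\end{proof}

The quantity $E(I)$ will be estimated by the next lemma, which is \cite[Lemma 2.2]{irving}. The argument behind it goes back to Karatsuba: for any solution the product $n_1\cdots n_{2k}$ is square-full, and so takes only $O(N^k)$ values.

\begin{lem}\label{reciprocals}
For $N\geq1$ the equation
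$$\frac1{n_1}+\dots+\frac1{n_k}=\frac1{n_{k+1}}+\dots+\frac1{n_{2k}}$$
has $O(N^{k+\epsilon})$ solutions in positive integers $n_i\leq N$.
\end{lem}

Given complex numbers $\beta_n$ with $|\beta_n|\leq1$, independent of $a$ and $q$, we put
\begin{equation}\label{kdef}
K_q(a)=\twosum{n\leq N}{(n,q)=1}\beta_ne\Big(\frac{a\overline n}{q}\Big).
\end{equation}
The following moment estimate takes the place of \cite[Lemma 2.3]{irving}.

\begin{lem}\label{moment}
For $R,N\geq1$ and any integer $k\geq1$,
$$\sum_{q\leq R}\ \sumstar_{a\bmod q}|K_q(a)|^{2k}\ll (R^2+N^{2k-1})N^k(RN)^\epsilon.$$
\end{lem}

\begin{proof}
Let $I$ be the set of $k$-tuples $i=(n_1,\ldots,n_k)$ of positive integers up to $N$, and define
$$c_i=n_1\cdots n_k,\qquad b_i=c_i\Big(\frac1{n_1}+\dots+\frac1{n_k}\Big),\qquad\gamma_i=\beta_{n_1}\cdots\beta_{n_k}.$$
Then $c_i\leq N^k$, and $b_i$ is a positive integer not exceeding $kN^{k-1}$. If $(c_i,q)=1$ then $b_i\overline{c_i}\equiv\overline{n_1}+\dots+\overline{n_k}\pmod q$, so
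$$K_q(a)^k=\twosum{i\in I}{(c_i,q)=1}\gamma_ie\Big(\frac{ab_i\overline{c_i}}q\Big).$$
Lemma \ref{reciprocals} gives $E(I)\ll N^{k+\epsilon}$, and we apply Lemma \ref{additive} with $X=kN^{2k-1}$.
\end{proof}

Lastly we record a standard consequence of Weil's bound; see \cite[Lemma 1]{fs} or \cite[Lemma 2.1]{irving}.

\begin{lem}\label{weil}
If $q\geq2$, $(a,q)=1$ and $\mathcal I$ is an interval of length $Y$, then
$$\twosum{n\in\mathcal I}{(n,q)=1}e\Big(\frac{a\overline n}q\Big)\ll\Big(\frac Yq+q^{\frac12}\Big)q^\epsilon.$$
\end{lem}

\section{Estimates for Bilinear Sums}

For coefficients with $|\alpha_l|,|\beta_m|\leq1$, independent of $a$ and $q$, let
$$W_{a,q}=\twosum{l\sim L,\ m\sim M}{(lm,q)=1}\alpha_l\beta_me\Big(\frac{a\overline{lm}}q\Big).$$
Our Type II estimate should be compared with \cite[Lemma 3.1]{irving}, which has $1/L$ in place of the term $M^{k-1}/(LQ)$ below.

\begin{lem}\label{typeii}
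Let $L,M\geq1$ with $L\leq2Q$. For any integer $k\geq1$,
$$\sum_{q\sim Q}\max_{(a,q)=1}|W_{a,q}|\ll QLM\Big(\frac{Q}{LM^k}+\frac{M^{k-1}}{LQ}\Big)^{\frac1{2k}}(QM)^\epsilon.$$
\end{lem}

\begin{proof}
Define $K_q$ by (\ref{kdef}), with $N=2M$ and $\beta_m=0$ unless $m\sim M$. Let $(a,q)=1$. As $l\sim L$ runs over integers coprime to $q$, the class $a\overline l$ is always reduced, and it takes each value at most twice since $L\leq2q$. H\"older's inequality gives
$$|W_{a,q}|^{2k}\ll L^{2k-1}\twosum{l\sim L}{(l,q)=1}|K_q(a\overline l)|^{2k}\ll L^{2k-1}\sumstar_{t\bmod q}|K_q(t)|^{2k}.$$
The right side does not depend on $a$. By H\"older's inequality in $q$ and Lemma \ref{moment},
\begin{align*}
\Big(\sum_{q\sim Q}\max_{(a,q)=1}|W_{a,q}|\Big)^{2k}&\ll (QL)^{2k-1}\sum_{q\sim Q}\ \sumstar_{t\bmod q}|K_q(t)|^{2k}\\
&\ll (QL)^{2k-1}(Q^2+M^{2k-1})M^k(QM)^\epsilon.
\end{align*}
Taking $2k$th roots proves the lemma.
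\end{proof}

When $L=1$ and $Q$ is an integral power of $M$, Lemma \ref{typeii} is trivial for every $k$. The next lemma treats this situation for moduli sharing a factor $h$. Cauchy's inequality replaces a pair of moduli $hd_1,hd_2$ by the modulus $hd_1d_2$. Since $h$ occurs only once, the new modulus is no longer close to an integral power of the length of the sum.

\begin{lem}\label{factor}
Let $k\geq1$ be an integer, let $0<\eta\leq\frac1{10}$, and suppose that
$$N^{k-\eta/4}\leq Q\leq N^{k+\eta/4}.$$
Let $h$ be an integer with $N^\eta\leq h\leq N^{1/5}$. Then the sums (\ref{kdef}) satisfy
$$\twosum{d\sim Q/h}{(d,h)=1}\max_{(a,hd)=1}|K_{hd}(a)|\ll_{k,\eta}\frac Qh\,N^{1-\frac{\eta}{40k}}.$$
\end{lem}

\begin{proof}
Put $D=Q/h$, so that $D\geq1$, and call the sum $\Sigma$. Throughout the proof $d,d_1,d_2$ run over integers $\sim D$ which are coprime to $h$. For each $d$ choose a maximising class $a_d$, and write
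$$\frac{a_d}{hd}\equiv\frac{u_d}h+\frac{v_d}d\pmod 1,\qquad (v_d,d)=1.$$
For suitable complex numbers $\xi_d$ of modulus $1$ we have
$$\Sigma=\twosum{n\leq N}{(n,h)=1}\beta_n\sum_{d:\,(d,n)=1}\xi_d\,e\Big(\frac{u_d\overline n}h+\frac{v_d\overline n}d\Big).$$
Cauchy's inequality in $n$ yields
\begin{equation}\label{cauchy}
\Sigma^2\leq N\sum_{d_1,d_2}|V(d_1,d_2)|,
\end{equation}
where
$$V(d_1,d_2)=\twosum{n\leq N}{(n,hd_1d_2)=1}e\Big(\frac{(u_{d_1}-u_{d_2})\overline n}h\Big)e\Big(\Big(\frac{v_{d_1}}{d_1}-\frac{v_{d_2}}{d_2}\Big)\overline n\Big)$$
and $\overline n$ is an inverse modulo $hd_1d_2$.

Let $Z=N^{\eta/4}$. There are $O(D^2/Z)$ pairs with $(d_1,d_2)>Z$, and they contribute $O(D^2N/Z)$ to the sum in (\ref{cauchy}).

For each remaining pair write $g=(d_1,d_2)$ and $d_j=gd_j'$, and let $c/m$ be the fraction
$$\frac{v_{d_1}}{d_1}-\frac{v_{d_2}}{d_2}=\frac{v_{d_1}d_2'-v_{d_2}d_1'}{gd_1'd_2'}$$
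in lowest terms. The numerator on the right is coprime to $d_1'd_2'$. Hence $d_1'd_2'\mid m$ and $m\mid gd_1'd_2'$. It follows that $m\leq4D^2$, that at most $\tau(m)^2$ pairs give the same $g$ and $m$, and that $(n,d_1d_2)=1$ if and only if $(n,gm)=1$. With $u=u_{d_1}-u_{d_2}$ we therefore have
$$V(d_1,d_2)=\twosum{n\leq N}{(n,m)=1}\beta^{(g,u)}_ne\Big(\frac{c\overline n}m\Big),$$
where $\beta_n^{(g,u)}=e(u\overline n/h)$ if $(n,gh)=1$, and $\beta_n^{(g,u)}=0$ otherwise.

There are at most $Zh$ choices for $g$ and $u\bmod h$. For each of them we apply Lemma \ref{moment}, with $R=4D^2$ and with $2k$ in place of $k$. This gives
\begin{align*}
\sum_{(d_1,d_2)\leq Z}|V(d_1,d_2)|^{4k}&\ll Zh(D^4+N^{4k-1})N^{2k+\epsilon}\\
&=D^2N^{4k+\epsilon}Z\Big(\frac{Q^2}{hN^{2k}}+\frac{h^3N^{2k-1}}{Q^2}\Big).
\end{align*}
By our hypotheses,
$$\frac{Q^2}{hN^{2k}}\leq N^{-\eta/2},\qquad\frac{h^3N^{2k-1}}{Q^2}\leq N^{-2/5+\eta/2}\leq N^{-\eta/2}.$$
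On taking $\epsilon=\eta/20$, the moment above is thus $O(D^2N^{4k-\eta/5})$. H\"older's inequality then shows that
$$\sum_{(d_1,d_2)\leq Z}|V(d_1,d_2)|\ll D^2N^{1-\frac\eta{20k}}.$$
Returning to (\ref{cauchy}) we find that $\Sigma^2\ll D^2N^{2-\eta/(20k)}$, as required.
\end{proof}

\section{Proof of the Theorems}

\subsection{Proof of Theorem \ref{main}}

The reduction to bilinear sums is the one used in \cite{fs} and \cite{irving}. We may replace the indicator function of the primes by $\Lambda(n)/\log n$, with an acceptable total error $O(Qx^{1/2})$. For $n\sim x$ we have
$$\frac1{\log n}=\frac1{\log2x}+\int_n^{2x}\frac{dy}{y(\log y)^2}.$$
It is therefore enough to prove the stated bounds for
\begin{equation}\label{lambdasum}
\sum_{q\sim Q}\max_{(a,q)=1}\Big|\twosum{x\leq n<y}{(n,q)=1}\Lambda(n)e\Big(\frac{a\overline n}q\Big)\Big|,
\end{equation}
uniformly in $y\leq2x$, where $y$ does not depend on $a$ or $q$.

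Put
$$U=\min(x^{\frac13},Q^{-\frac12}x^{\frac56}).$$
As $Q^{2/3}\leq x\leq Q^{3/2}$, we have $U\geq1$ and
\begin{equation}\label{xu}
x/U=\max(x^{\frac23},Q^{\frac12}x^{\frac16})\leq Q.
\end{equation}
Vaughan's identity \cite[Chapter 24]{dav} states that, on integers $n>U$,
$$\Lambda=\mu_{\leq U}*\log-(\mu_{\leq U}*\Lambda_{\leq U})*1+\mu_{>U}*(\Lambda_{>U}*1),$$
where the subscripts restrict the support. In each of the three convolutions write $n=lm$, with $l$ the argument of the first factor. All the coefficients are $O(x^\epsilon)$.

The first convolution, and the part of the second with $l\leq U$, are Type I sums. We apply Lemma \ref{weil} to the sum over $m$, removing $\log m$ by partial summation where necessary. Their contribution to (\ref{lambdasum}) is
\begin{equation}\label{typei}
\ll Q^{1+\epsilon}\sum_{l\leq U}\Big(\frac x{lQ}+Q^{\frac12}\Big)\ll(x+Q^{\frac32}U)Q^\epsilon\ll Q^{1+\epsilon}x^{\frac56}.
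\end{equation}

In all the remaining terms $l,m\geq U$. For the second convolution this holds because $l\leq U^2$ and $U^3\leq x$. We divide these terms into $O((\log x)^2)$ dyadic ranges $l\sim L$, $m\sim M$ with
$$U\leq L,M\leq 2x/U,\qquad LM\asymp x.$$
By Fourier inversion of a trapezoidal function of $\log n$, the indicator function of the integers $x\leq n<y$ can be written as $\int_{\mathbb R}w(t)n^{it}\,dt$ with $\int|w|\ll\log x$. The function $w$ is independent of $a$ and $q$. At the cost of a factor $Q^\epsilon$ we are thus left with sums
$$\mathcal W=\sum_{q\sim Q}\max_{(a,q)=1}|W_{a,q}|.$$
By symmetry we may assume that $L\leq M$, so that $x^{1/2}\ll M\ll x/U$. By (\ref{xu}) both $L$ and $M$ are at most $2Q$. Lemma \ref{typeii} therefore applies with the variables in either order.

We first use it with $k=2$, taking the fourth moment of the \emph{longer} sum. With (\ref{xu}) this gives
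\begin{align}
\mathcal W&\ll(Q^{\frac54}x^{\frac34}M^{-\frac14}+Q^{\frac34}x^{\frac34}M^{\frac12})Q^\epsilon\notag\\
&\ll(Q^{\frac54}x^{\frac34}M^{-\frac14}+Q^{\frac34}x^{\frac{13}{12}}+Qx^{\frac56})Q^\epsilon.\label{fourth}
\end{align}
The term $Qx^{5/6}$, here and in (\ref{typei}), is admissible for both (\ref{main1}) and (\ref{main2}). Indeed it is at most $Q^{3/4}x^{13/12}$ if $x\geq Q$, and at most $\min(Q^{5/4}x^{5/8},Q^{17/14}x^{9/14})$ if $x\leq Q$. Since $M\gg x^{1/2}$, the first term in (\ref{fourth}) is $O(Q^{5/4}x^{5/8})$. This proves (\ref{main1}).

To prove (\ref{main2}) let $M_0=Q^{1/7}x^{3/7}$. If $M\geq M_0$ then the first term in (\ref{fourth}) is at most $Q^{17/14}x^{9/14}$, so (\ref{fourth}) suffices. If $M<M_0$ we interchange $l$ and $m$ and use Lemma \ref{typeii} with $k=3$. We obtain
\begin{align*}
\mathcal W&\ll Qx\Big(\frac Q{ML^3}+\frac{L^2}{MQ}\Big)^{\frac16}Q^\epsilon\\
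&\ll(Q^{\frac76}x^{\frac12}M^{\frac13}+Q^{\frac56}x^{\frac43}M^{-\frac12})Q^\epsilon\\
&\ll(Q^{\frac{17}{14}}x^{\frac9{14}}+Q^{\frac56}x^{\frac{13}{12}})Q^\epsilon,
\end{align*}
since $x^{1/2}\ll M<M_0$. This completes the proof of Theorem \ref{main}.

\subsection{Proof of Theorem \ref{short}}

Apply Lemma \ref{typeii} with $L=1$, $\alpha_1=1$ and $M=x$, taking $\beta_m$ to be the indicator function of the primes. Then $W_{a,q}=S_q(a;x)$, and the theorem follows.

\subsection{Proof of Theorem \ref{whole}}

Fix $\eta\in(0,\frac1{10}]$. Put $N=2x$ and define $\kappa$ by $Q=N^\kappa$. For large $Q$ we have $\frac35\leq\kappa\leq1/\delta$, so only $O_\delta(1)$ values of $k$ occur below.

Suppose first that $\kappa$ is at distance at least $\eta/4$ from every integer. Theorem \ref{short} with $k=\lceil\kappa\rceil$ then gives
$$T(Q,x)\ll_{\delta,\eta}Qx^{1-\frac\eta{10k}}.$$

Otherwise $|\kappa-k|<\eta/4$ for some integer $k\geq1$. Let $\mathcal P$ be the set of primes in $[N^\eta,N^{1/5}]$. Since $N^{1/5}\leq Q$, the upper bound sieve \cite[Theorem 2.2]{hr} and Mertens' theorem show that, for large $Q$, the number of $q\sim Q$ with no prime factor in $\mathcal P$ is
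$$\ll Q\prod_{p\in\mathcal P}\Big(1-\frac1p\Big)\ll\eta Q.$$
These moduli contribute $O(\eta Qx/\log x)$ to $T(Q,x)$, with an absolute implied constant. The moduli divisible by the square of a prime in $\mathcal P$ number $O(QN^{-\eta})$, and so contribute $O(Qx^{1-\eta})$.

Every other modulus has the form $q=hd$ with $h\in\mathcal P$ and $(d,h)=1$. We apply Lemma \ref{factor}, with $\beta_n$ the indicator function of the primes $n\sim x$. The contribution of these moduli is
$$\ll_{\delta,\eta}\sum_{h\in\mathcal P}\frac Qh\,N^{1-\frac\eta{40k}}\ll_{\delta,\eta}Qx^{1-\frac\eta{40k}}.$$

In all cases we have shown that
$$T(Q,x)\leq C\eta\frac{Qx}{\log x}+O_{\delta,\eta}(Qx^{1-c}),$$
where $C$ is absolute and $c=c(\delta,\eta)>0$. Since $x\geq Q^\delta$, the theorem follows on letting $Q\to\infty$ and then $\eta\to0$.

\subsection{Proof of Theorem \ref{ternary}}

We use Baker's argument \cite{baker}, in the form recorded in \cite[Section 4.2]{irving}. Let $\alpha\in(1,2)$, and suppose that for some $\delta>0$ we have $T(Q,x)\ll x^{2-\delta}$ whenever $x\leq Q\leq x^\alpha$. Then the conclusion of Theorem \ref{ternary} holds for every exponent smaller than the root $\vartheta$ of
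\begin{equation}\label{root}
2\vartheta-\alpha-2+2(2-\alpha)\log\Big(\frac{\vartheta+\alpha-2}{2\alpha-2}\Big)=0.
\end{equation}
For $1<\alpha<11/10$ and $x\leq Q\leq x^\alpha$, the bound (\ref{main1}) gives
$$T(Q,x)\ll(x^{\frac{5\alpha}4+\frac58}+x^{\frac{3\alpha}4+\frac{13}{12}})x^\epsilon,$$
and both exponents in the bracket are less than $2$. Every such $\alpha$ is therefore admissible. The root of (\ref{root}) depends continuously on $\alpha$, and it equals $\vartheta_0$ when $\alpha=11/10$. This proves the theorem.

\begin{thebibliography}{99}

\bibitem{baker} R.~C. Baker, Kloosterman sums with prime variable, \emph{Acta Arith.} 156 (2012), 351--372.

\bibitem{bc} S. Bettin and V. Chandee, Trilinear forms with Kloosterman fractions, \emph{Adv. Math.} 328 (2018), 1234--1262.

\bibitem{bourgain} J. Bourgain, More on the sum-product phenomenon in prime fields and its applications, \emph{Int. J. Number Theory} 1 (2005), 1--32.

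\bibitem{dav} H. Davenport, \emph{Multiplicative Number Theory}, 3rd ed., Springer, 2000.

\bibitem{dfi} W. Duke, J. Friedlander and H. Iwaniec, Bilinear forms with Kloosterman fractions, \emph{Invent. Math.} 128 (1997), 23--43.

\bibitem{fs} \'E. Fouvry and I.~E. Shparlinski, On a ternary quadratic form over primes, \emph{Acta Arith.} 150 (2011), 285--314.

\bibitem{garaev} M.~Z. Garaev, Estimation of Kloosterman sums with primes and its application, \emph{Math. Notes} 88 (2010), 330--337.

\bibitem{hr} H. Halberstam and H.-E. Richert, \emph{Sieve Methods}, Academic Press, 1974.

\bibitem{irving} A.~J. Irving, Average bounds for Kloosterman sums over primes, \emph{Funct. Approx. Comment. Math.} 51 (2014), 221--235; arXiv:1301.6372.

\bibitem{korolev} M.~A. Korolev, Kloosterman sums with primes to composite moduli, arXiv:1911.09981.

\bibitem{pascadi} A. Pascadi, Sums of Kloosterman fractions and applications, arXiv:2611.34917.

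\bibitem{young} M.~P. Young, The large sieve for self-dual Eisenstein series of varying levels, \emph{Acta Arith.} 214 (2024), 39--88; arXiv:2208.03358.

\end{thebibliography}

\end{document}
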